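# Optimal weights for the adjoint Radon transform and sharp Strichartz decay of non-radiative waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shen and Wang proved an $L^6$ tail bound for the adjoint Radon transform in $\mathbb R^3$ and deduced decay of Strichartz norms of non-radiative waves. We replace both results by global weighted inequalities in every dimension. The weights are optimal at every point outside the light cone, apart from an arbitrarily small loss at one endpoint when $d\ge4$. This determines the exact decay rate of every energy-level norm $L^p_tL^q_x$ with $p>2$. In the region $|x|>|t|+\Lambda$ the rate is $\Lambda^{-1/2+1/\min(p,q)}$. For $L^5_tL^{10}_x$ in three dimensions the exponent is $3/10$; previously, exponents below $1/5$ were known.

## 1. Introduction

The adjoint Radon transform is
$$\mathcal R^*G(x)=\int_{S^{d-1}}G(x\cdot\omega,\omega)\,d\omega .$$
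A free wave $u$ on $\mathbb R^{1+d}$ with finite energy $E=\int|\nabla_{t,x}u|^2dx$ is *$b$-non-radiative* if
$$\lim_{t\to\pm\infty}\int_{|x|>|t|+b}|\nabla_{t,x}u|^2\,dx=0. \tag{1}$$
Put $\Omega_\Lambda=\{|x|>|t|+\Lambda\}$ and $C_\Lambda=\mathbb R\times\{|x|>\Lambda\}$. For $d\ge3$, call $(p,q)$ *admissible* if $2<p\le\infty$ and $\frac1p+\frac dq=\frac d2-1$. Implicit constants depend only on $d$ and the exponents.

### Known results

Li, Shen and Wang [1] proved for $d=3$ and $G$ supported in $[a,b]\times S^2$ that
$$\int_{|x|>\Lambda}|\mathcal R^*G|^6\,dx\lesssim\frac{(b-a)^2}{\Lambda^2}\|G\|_2^6. \tag{2}$$
If $0<a<b\le2a$ and $\Lambda\ge b$, they improve the factor to $(b-a)^3/(b\Lambda(\Lambda-a))$. They also treat $d=2$. For $b$-non-radiative waves in $d=3$ they deduce
$$\|u\|_{L^pL^q(C_\Lambda)}\lesssim (b/\Lambda)^{\kappa}E^{1/2}\qquad\text{for }\kappa<2/q, \tag{3}$$
with $\kappa=1/3$ allowed when $p=\infty$. Li, Shen, Wang and Wei [2] apply (3) on $\Omega_\Lambda$ to nonlinear equations.

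Shen [3] extended the optimal $L^2\to L^{2d}$ tail bound to $d\ge4$ and deduced Strichartz decay for $d=5$. I have not had access to the text of [3] and do not quote its five-dimensional exponent.

Gressman [4] reduced a large class of weighted Radon-type inequalities to testing conditions. Theorem 1 below rests on evaluating such a condition exactly.

### New results

For $z=(t,x)$ define
$$R=1+|t|+|x|,\qquad D=1+\big||x|-|t|\big|,\qquad T=1+|t|,$$
$$M=\min(T,D),\qquad Z=(RD)^{1/2},\qquad m=R^{-1}(D/R)^{(d-3)/2}.$$
Since $\max(T,D)\le R\le D+2T$, we have $M\approx TD/R$. By scaling, we may take the support interval of $G$ to have length 2.

**Theorem 1.** *Let $d\ge2$, $\frac{d+1}d\le r<\infty$, $n=d(r-1)-1$, and*
$$w_r=m^{-n}M^{\min\{1,\,(d-2)n/2\}}.$$
*If $t\in\mathbb R$ and $G(s,\omega)$ is supported in $|s+t|\le1$, then*
$$\int_{\mathbb R^d}|\mathcal R^*G(x)|^{dr}\,w_r(t,x)\,dx\lesssim\|G\|_r^{dr}.$$
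*Conversely, let $|x_0|\ge|t|$ and let $\mathcal O$ be any neighbourhood of $x_0$. Then some such $G\neq0$ satisfies $w_r(t,x_0)\int_{\mathcal O}|\mathcal R^*G|^{dr}\gtrsim\|G\|_r^{dr}$.*

For $d=3$ and $r=2$ the weight is $R^2M\approx RTD$. After rescaling, this gives
$$\int_{\mathbb R^3}(|a|+|b|+|x|)^2\,|\mathcal R^*G|^6\,dx\lesssim(b-a)^2\|G\|_2^6$$
and, for $0<a<b$,
$$\int_{|x|>b}b\,|x|\,(|x|-a)\,|\mathcal R^*G|^6\,dx\lesssim(b-a)^3\|G\|_2^6.$$
These imply every part of the main result of [1]. That result bounds each dyadic piece of these integrals, whereas Theorem 1 bounds their sum. In any dimension, $t=0$ and $r=2$ give the weight $(1+|x|)^{d-1}$, which strengthens the $L^{2d}$ tail bound in the same way.

In three dimensions, (2) is the $L^\infty_tL^6_x$ estimate for non-radiative waves. Our main theorem treats all admissible pairs in all dimensions, odd or even.

**Theorem 2.** *Let $d\ge3$, let $(p,q)$ be admissible, and put $\sigma=\frac12+\frac1q-\frac1p$. Let $W=\min(W_1,W_2)$, where*
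$$W_1=\Big(\frac RD\Big)^{\sigma/2}\Big(\frac DM\Big)^{\frac12-\frac1q}M^{\frac12-\frac1p},\qquad W_2=(RD)^{\sigma/2}.$$

*(a) If $p<\infty$ or $d=3$, every 1-non-radiative wave satisfies*
$$\|Wu\|_{L^p_tL^q_x(\mathbb R^{1+d})}\lesssim E^{1/2}.$$
*If $p=\infty$ and $d\ge4$, this holds with $M^{-\varepsilon}W$ in place of $W$, for each $\varepsilon>0$.*

*(b) Let $z_0=(t_0,x_0)$ with $|x_0|\ge|t_0|$, and let $\mathcal O$ be any neighbourhood of $z_0$. Then some nonzero 1-non-radiative wave satisfies $W(z_0)\|u\|_{L^pL^q(\mathcal O)}\gtrsim E^{1/2}$.*

The factor $M^{-\varepsilon}$ does not affect the decay rates.

**Corollary 3.** *Let $d\ge3$, let $(p,q)$ be admissible, let $\Lambda\ge b$, and put $\kappa=\frac12-\frac1{\min(p,q)}$. With suprema taken over nonzero $b$-non-radiative waves,*
$$\sup\frac{\|u\|_{L^pL^q(\Omega_\Lambda)}}{E^{1/2}}\approx\Big(\frac b\Lambda\Big)^{\kappa},\qquad
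\sup\frac{\|u\|_{L^pL^q(C_\Lambda)}}{E^{1/2}}\approx\Big(\frac b\Lambda\Big)^{\min(\kappa,\sigma/2)}.$$

For $d=3$ the second exponent is $2/q$, the endpoint missing from (3). The first is strictly larger whenever $p<\infty$.

| $d$ | Norm | Exponent in [1] | Sharp on $C_\Lambda$ | Sharp on $\Omega_\Lambda$ |
|---|---|---|---|---|
| 3 | $L^8L^8$ | $<1/4$ | $1/4$ | $3/8$ |
| 3 | $L^5L^{10}$ | $<1/5$ | $1/5$ | $3/10$ |
| 3 | $L^4L^{12}$ | $<1/6$ | $1/6$ | $1/4$ |
| 4 | $L^3L^6$ | not treated | $1/6$ | $1/6$ |
| 5 | $L^{7/3}L^{14/3}$ | not treated | $1/14$ | $1/14$ |

Section 6 also improves a nonlinear decay exponent of [2] from any number below $1$ to $3/2$.

The idea behind Theorem 2 is that (1) forces regularity under dilations. In a $TT^*$ argument, this averages the wave kernel along a line segment, and Lemma 7 measures the resulting gain. The duality and analytic interpolation framework is the classical one of Stein, Tomas and Strichartz. The lower bounds are Knapp-type examples.

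## 2. Bands on the sphere

Write $\bar\omega=(1,\omega)$, so that $z\cdot\bar\omega=t+x\cdot\omega$. Let $B_z=\{\omega\in S^{d-1}:|z\cdot\bar\omega|\le1\}$.

**Lemma 4.** *Let $J=\{y\in[-1,1]:|t+|x|y|\le1\}$ and $\alpha_1,\alpha_2>-1$. Then*
$$\int_J(1-y^2)^{\alpha_1}|y|^{\alpha_2}dy\lesssim R^{-1}(D/R)^{\alpha_1}(T/R)^{\alpha_2}.$$
*In particular, $|B_z|\lesssim m(z)$.*

*Proof.* We may assume that $R$ is large and $J\ne\emptyset$. Then $|t|\le|x|+1$, $|x|\approx R$ and $|J|\lesssim1/R$. On $J$ we have $\big||x||y|-|t|\big|\le1$, so
$$|y|\lesssim T/R,\qquad 1-|y|\lesssim D/R.$$
The first bound is two-sided if $T\ge3$, and the second if $D\ge3$. At most one of $T,D$ is below 3. In that case, integrate the corresponding factor over $|y|\lesssim1/R$ or $1-|y|\lesssim1/R$. The last assertion is the case $\alpha_1=(d-3)/2$, $\alpha_2=0$. ∎

For $F\subset S^{d-1}$ of positive measure, let $F^\circ=\{y\in\mathbb R^d:|y\cdot\omega|\le1\text{ for all }\omega\in F\}$. This set is bounded.

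**Lemma 5.** *Let $|x_0|\ge|t_0|$ and $0<\phi\le1$, and evaluate all weights at $z_0$. There is a set $F\subset\{\omega:|z_0\cdot\bar\omega|\le\frac12\}$ with*
$$|F|\approx m\,\phi^{d-2},\qquad |F^\circ|\gtrsim\frac1{|F|(1+M\phi^2)}.$$
*If $\phi=1/D$, then $|F|\approx Z^{1-d}$ and $\operatorname{diam}F\lesssim1/Z$.*

*Proof.* Choose coordinates in which $|z_0\cdot\bar\omega|=\big||x_0|\omega_d-|t_0|\big|$. Put $\delta=(D/R)^{1/2}$, so that $1/Z=\delta/D$ and $m=\delta^{d-2}/Z$. Define $\theta_0\in(0,\pi/2]$ by $\cos\theta_0=|t_0|/(|x_0|+\frac14)$. Then $\theta_0\approx\delta$ and $\cos\theta_0\lesssim T/R$. For a small constant $c$, let
$$F=\{(\eta\sin\theta,\cos\theta):\ |\theta-\theta_0|\le c/Z,\ \eta\in S^{d-2},\ |\eta-e_1|\le\phi\}.$$
On $F$ we have $\sin\theta\approx\delta$ and $|z_0\cdot\bar\omega|\le\frac14+O(cR\delta/Z)\le\frac12$. Also $|F|\approx(\delta\phi)^{d-2}/Z$.

Consider the orthonormal frame
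$$(e_1\sin\theta_0,\cos\theta_0),\quad e_2,\dots,e_{d-1},\quad (e_1\cos\theta_0,-\sin\theta_0).$$
A point of $F$ has first coordinate $O(1)$ and middle coordinates $O(\delta\phi)$. Its last coordinate is
$$\sin(\theta-\theta_0)-(1-\eta_1)\sin\theta\cos\theta_0=O\big((1+M\phi^2)/Z\big).$$
Thus $F$ lies in a centred box of volume $O(|F|(1+M\phi^2))$, and $F^\circ$ contains a fixed multiple of the dual box. The last assertion follows because $\delta\phi=1/Z$ when $\phi=1/D$. ∎

## 3. Proof of Theorem 1

Define
$$I_k(z)=\sup_{|\det H|=1}\int_{B_z}|H\omega|^{-k}d\omega,$$
where $H$ ranges over real $d\times d$ matrices. This is Gressman's testing quantity [4]. For hyperplanes, the reduction to $I_k$ has the following elementary proof.

**Lemma 6.** *For each bounded $g\ge0$ on $S^{d-1}$ there is $H$ with $|\det H|=1$ and*
$$\Big(\int g\,|H\omega|\,d\omega\Big)^d\le d^d\int\prod_{j=1}^dg(\omega_j)\,|\det(\omega_1,\dots,\omega_d)|\,d\omega_1\cdots d\omega_d.$$

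*Proof.* Assume $g$ is not zero almost everywhere. The set $\mathcal K=\{\int\epsilon(\omega)g(\omega)\,\omega\,d\omega:\ -1\le\epsilon\le1\}$ is compact and spans $\mathbb R^d$. Choose $v_1,\dots,v_d\in\mathcal K$ maximizing $\Delta=|\det(v_1,\dots,v_d)|$. By multilinearity, $\Delta$ is at most the integral on the right.

Let $(y_j)$ be the dual basis. By maximality and Cramer's rule, $|y_j\cdot v|\le1$ for $v\in\mathcal K$. This means $\int g\,|y_j\cdot\omega|\,d\omega\le1$. Take $H\omega=\Delta^{1/d}(y_j\cdot\omega)_{j=1}^d$. ∎

**Upper bound.** By monotone convergence, we may assume $G$ is bounded, Borel and nonnegative. Put $k=1/(r-1)\in(0,d]$, so that $d/k=n+1$. Hölder's inequality and Lemma 6 with $g(\omega)=G(x\cdot\omega,\omega)^r$ give
$$(\mathcal R^*G(x))^{dr}\lesssim I_k(t,x)^{d/k}\int\prod_jG(x\cdot\omega_j,\omega_j)^r\,|\det(\omega_1,\dots,\omega_d)|\,d\omega_1\cdots d\omega_d.$$
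By the substitution $s_j=x\cdot\omega_j$, the integral of the last factor over $x\in\mathbb R^d$ equals $\|G\|_r^{dr}$. It therefore suffices to prove $I_k^{d/k}\lesssim1/w_r$. We claim
$$I_0\lesssim m,\qquad I_{d-2}\lesssim m\,(mM)^{-(d-2)/d},\qquad I_d\lesssim1. \tag{4}$$
The first bound is Lemma 4. The third follows from the polar-coordinates identity
$$\int_{S^{d-1}}|H\omega|^{-d}d\omega=\frac{|S^{d-1}|}{|\det H|}. \tag{5}$$
For the second we may assume $d\ge3$. We first show that every invertible $H$ satisfies
$$\int_{S^{d-2}}|H(\eta,1)|^{2-d}d\eta\lesssim|\det H|^{(2-d)/d}. \tag{6}$$
The left side is a constant multiple of $\int_{\mathbb R^{d-1}}e^{-|H(\xi,|\xi|)|}\,d\xi/|\xi|$. It is therefore unchanged when $H$ is composed on the right with a time-orientation-preserving Lorentz transformation. Diagonalizing the positive form $|Hv|^2$ and the Lorentz form simultaneously, we may assume $H=\operatorname{diag}(a_1,\dots,a_d)$ with $a_j>0$.

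Then $|H(\eta,1)|=|H'\eta|$, where $H'=\operatorname{diag}\big((a_j^2+a_d^2)^{1/2}\big)_{j<d}$. Moreover,
$$\det H'\ge\prod_{j<d}\big(a_j^{(d-1)/d}a_d^{1/d}\big)=(\det H)^{(d-1)/d}.$$
Hölder's inequality and (5) in dimension $d-1$ now give (6).

Write $\omega=(\sqrt{1-y^2}\,\eta,y)$, with the last axis along $x$. Then $d\omega=(1-y^2)^{(d-3)/2}dy\,d\eta$. Apply (6) to $H\operatorname{diag}(\sqrt{1-y^2},\dots,\sqrt{1-y^2},y)$, and then use Lemma 4:
$$I_{d-2}\lesssim\int_J(1-y^2)^{-1/d}|y|^{-(d-2)/d}dy\lesssim R^{-1}(D/R)^{-1/d}(T/R)^{-(d-2)/d}.$$
Since $mM\approx(T/R)(D/R)^{(d-1)/2}$, this proves (4).

By Hölder's inequality, $I_k$ is log-convex in $k$. If $k\le d-2$, equivalently $(d-2)n\ge2$, then (4) gives $I_k^{d/k}\lesssim m^n/M$. Otherwise it gives
$$I_k^{d/k}\lesssim I_{d-2}^{dn/2}\lesssim m^nM^{-(d-2)n/2}.$$
In both cases $I_k^{d/k}\lesssim1/w_r$.

**Lower bound.** Take $F$ from Lemma 5 at $(t,x_0)$. Let $G$ be the indicator of $\{\omega\in F,\ |s-x_0\cdot\omega|\le\epsilon\}$. For small $\epsilon$, this has the required support, and $\mathcal R^*G=|F|$ on $x_0+\epsilon F^\circ\subset\mathcal O$. Hence
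$$\|G\|_r^{-dr}\int_{\mathcal O}|\mathcal R^*G|^{dr}\gtrsim\frac{|F|^n}{1+M\phi^2}.$$
The choices $\phi=1$ and $\phi=M^{-1/2}$ give $m^n/M$ and $m^nM^{-(d-2)n/2}$. The larger of these is $1/w_r$. ∎

## 4. A weighted Strichartz estimate at unit frequency

Fix $d\ge3$ and an admissible pair. Set
$$X=\tfrac1p,\qquad Y=\tfrac12-\tfrac1q,\qquad\mu=\tfrac{d-2}2Y-X.$$
Then $dY=1+X$, $0<Y<\frac12$, and $\sigma=(d-1)Y-2X=Y+2\mu\in(0,1)$. Substituting $T\approx MR/D$ gives
$$W_1\approx m^{-Y}M^{1/q}T^{-X}\approx Z^YT^\mu M^{-X/2},\qquad W_2=Z^{Y+2\mu}. \tag{7}$$

**Lemma 7.** *For all $\zeta,z_1\in\mathbb R^{1+d}$,*
$$\int_{-2}^2(R^{-1/2}D^{-1})(z_1+\tau\zeta)\,d\tau\lesssim Z(\zeta)^{-1}.$$

*Proof.* Write $R,D,Z$ for the values at $\zeta$. Put $\ell(\tau)=z_1+\tau\zeta$ and $\nu(\tau)=R(\ell(\tau))$. The function $\nu$ is $R$-Lipschitz on $\mathbb R$. If $\tau_*$ minimizes it on $[-2,2]$, the triangle inequality gives $\nu(\tau)\gtrsim R|\tau-\tau_*|$ there. Thus every interval $I\subset[-2,2]$ satisfies
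$$\int_I\nu^{-1/2}d\tau\lesssim(|I|/R)^{1/2}. \tag{8}$$
This proves the lemma when $D\le2$.

Let $D>2$ and $Q(t,x)=|x|^2-t^2$. Then $Q(\ell(\tau))$ is a quadratic polynomial whose leading coefficient has modulus at least $Z^2/4$. If $D(\ell(\tau))\le K$, then $|Q(\ell(\tau))|\le K\nu(\tau)$. Hence
$$Z^2|\tau-\tau_0|^2\le4K\nu(\tau), \tag{9}$$
where $\tau_0$ is the real part of one of the two roots. For each such $\tau_0$, split the set (9) into two parts.

- Where $R|\tau-\tau_0|\le\nu(\tau)/2$, we have $\nu(\tau)\approx\nu(\tau_0)$. By (9), this part has measure $O\big((K\nu(\tau_0))^{1/2}/Z\big)$.
- On the remaining part, (9) gives $|\tau-\tau_0|\le8KR/Z^2$, and we apply (8).

Each part contributes $O(K^{1/2}/Z)$ to $\int\nu^{-1/2}$. Multiply by $K^{-1}$ and sum over dyadic $K\ge1$. ∎

Let $U(t)=e^{it|\nabla|}$ and $P=\beta(|\nabla|)$, where $\beta\in C_c^\infty(\frac14,4)$ is real and equals 1 on $[\frac12,2]$. Let $A$ be the self-adjoint generator of dilations:
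$$e^{i\tau A}f(x)=e^{d\tau/2}f(e^\tau x).$$
On $\Phi_f(\rho,\omega)=\rho^{(d-1)/2}\hat f(\rho\omega)$, $\rho>0$, the operator $iA$ acts as $-\rho\partial_\rho-\frac12$. So, uniformly in $N\ge1$,
$$\|f\|_{(N)}:=\sum_{j=0}^dN^{-j}\|(\rho\partial_\rho)^j\Phi_f\|_{L^2(d\rho\,d\omega)}\approx\|(1+A^2/N^2)^{d/2}f\|_2.$$

**Proposition 8.** *Uniformly in $N\ge1$,*
$$\|W(z/N)\,U(t)Pf\|_{L^pL^q}\lesssim\|f\|_{(N)}.$$

*Proof.* We may assume $N\ge8$. Throughout this proof, weights without an argument are evaluated at $\zeta=z/N$.

The Fourier transform of $(1-|\tau|)_+^2$ is $4(a-\sin a)/a^3\approx(1+a^2)^{-1}$. Let $h$ be the $d$-fold convolution of $(1-d|\tau|)_+^2$. It is even, of class $C^2$, and supported in $[-1,1]$. Its Fourier transform satisfies $\chi(a)\approx(1+a^2)^{-d}$. Put
$$S(t)=U(t)P\,\chi(A/N)^{1/2}.$$
It suffices to prove $\|WS(t)f\|_{L^pL^q}\lesssim\|f\|_2$.

For $|\tau|\le1$, let $K_\tau(z,z')$ be the kernel of $U(t)Pe^{i\tau A/N}PU(-t')$. With $(t'',x'')=e^{\tau/N}z-z'$, it equals
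$$\frac{e^{d\tau/(2N)}}{(2\pi)^d}\int e^{i(x''\cdot\xi+t''|\xi|)}\beta(e^{\tau/N}|\xi|)\beta(|\xi|)\,d\xi.$$
The standard stationary phase bound for the unit-frequency wave kernel gives
$$|K_\tau(z,z')|\lesssim\big(R^{-(d-1)/2}D^{-1}\big)(z-z'+\tau_1\zeta),\qquad\tau_1=N(e^{\tau/N}-1). \tag{10}$$
Here $|\tau_1|\le2$, $|\tau_1|\approx|\tau|$ and $d\tau_1\approx d\tau$. We also have the symmetry $K_\tau(z,z')=\overline{K_{-\tau}(z',z)}$. The kernel of $S(t)S(t')^*$ is $K=\int h(\tau)K_\tau\,d\tau$.

**Step 1: fixed time, exponent $q_0=2d/(d-2)$.** For $\operatorname{Re}\gamma>-1$, put
$$\chi_\gamma(a)=(\gamma+1)\int|\tau|^\gamma h(\tau)e^{ia\tau}d\tau=-2\int_0^1\tau^{\gamma+1}\big(h(\tau)\cos a\tau\big)'d\tau.$$
The last expression is holomorphic for $\operatorname{Re}\gamma>-2$, and $\chi_0=\chi$. On the strip $-1\le\operatorname{Re}\gamma\le\frac{d-2}2$ it is $O((1+|\gamma|)^2)$, uniformly in real $a$. To see this when $|a|>1$, estimate directly on $[0,1/|a|]$ and integrate the term containing $a\sin a\tau$ by parts twice on the rest.

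For fixed $t$, consider the analytic family
$$\mathcal T_\gamma=Z^{(\gamma+1)/d}\,U(t)P\chi_\gamma(A/N)PU(-t)\,Z^{(\gamma+1)/d}.$$
On $\operatorname{Re}\gamma=-1$, its $L^2\to L^2$ norm is $O((1+|\gamma|)^2)$.

Since $t=t'$, we have $R(z-z'+\tau_1\zeta)\ge1+|\tau_1||t|/N\gtrsim|\tau|T$. By (10) and Lemma 7,
$$\int_{-1}^1|\tau|^{(d-2)/2}|K_\tau(z,z')|\,d\tau\lesssim T^{-(d-2)/2}Z(\zeta)^{-1}.$$
By symmetry, the same holds with $\zeta'=z'/N$ in place of $\zeta$. Take the geometric mean of the two bounds. On $\operatorname{Re}\gamma=\frac{d-2}2$, this gives
$$\|\mathcal T_\gamma\|_{L^1\to L^\infty}\lesssim(1+|\gamma|)T^{-(d-2)/2}.$$
Stein's interpolation theorem yields $\|\mathcal T_0\|_{L^{q_0'}\to L^{q_0}}\lesssim T^{-2/q_0}$. Hence $\|Z^{1/d}T^{1/q_0}S(t)f\|_{q_0}\lesssim\|f\|_2$. Since $Z^{q_0/d}T\approx m^{1-q_0/2}M$, this says
$$\int\big(m^{-1/2}|S(t)f|\big)^{q_0}\,mM\,dx\lesssim\|f\|_2^{q_0}. \tag{11}$$

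**Step 2: fixed time, exponent $q$.** Write $U(t)Pf$ in polar frequency coordinates. Integrate by parts $d$ times in $\rho$ where $|z\cdot\bar\omega|>N$. By Cauchy–Schwarz,
$$|U(t)Pf(x)|^2\lesssim\|f\|_{(N)}^2\int(1+|\zeta\cdot\bar\omega|)^{-2d}d\omega.$$
We have $m(2^{-j}\zeta)\le2^{j(d-1)/2}m(\zeta)$. So Lemma 4 bounds the last integral by a multiple of
$$\sum_{j\ge0}2^{-2dj}m(2^{-j}\zeta)\lesssim m(\zeta).$$
Therefore $m^{-1/2}|S(t)f|\lesssim\|f\|_2$, and (11) remains true with $q_0$ replaced by $q\ge q_0$. By (7),
$$\|WS(t)\|_{L^2\to L^q}\lesssim T^{-X}. \tag{12}$$
This proves the proposition when $p=\infty$.

**Step 3: different times.** Let $p<\infty$, $L=|t-t'|$ and $T'=T(\zeta')$. We claim
$$\|W(\zeta)S(t)S(t')^*W(\zeta')\|_{L^{q'}\to L^q}\lesssim L^{-2X}. \tag{13}$$

Suppose first that $L\le4\max(T,T')$. Then $|T-T'|\le L/N\le\frac12\max(T,T')$. So $T\approx T'\gtrsim L$, and (13) follows from (12).

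Otherwise, the time component of $z-z'+\tau_1\zeta$ has modulus at least $L-2T\ge L/2$. By (10) and Lemma 7,
$$|K(z,z')|\lesssim L^{-(d-2)/2}\max(L^{1/2},Z)^{-1}.$$
We also have
$$W\lesssim L^\mu\max(L^{1/2},Z)^Y.$$
Indeed, if $\mu\ge0$, then $W_1\lesssim Z^YT^\mu\le Z^YL^\mu$ by (7). If $\mu<0$, the positive numbers $-2\mu$ and $\sigma$ sum to $Y$, so $L^{-\mu}W_2=(L^{1/2})^{-2\mu}Z^\sigma\le\max(L^{1/2},Z)^Y$.

Together these bounds give $W(\zeta)|K|^Y\lesssim L^{-X}$. By symmetry the same holds with $\zeta'$, so
$$\big(W(\zeta)W(\zeta')\big)^{1/(2Y)}|K(z,z')|\lesssim L^{-X/Y}.$$
Also $\|S(t)S(t')^*\|_{L^2\to L^2}\lesssim1$. Interpolating with complex powers of the weights, at parameter $2Y$, proves (13).

Since $0<2X<1$, the Hardy–Littlewood–Sobolev inequality shows that convolution with $|t|^{-2X}$ maps $L^{p'}(\mathbb R)$ to $L^p(\mathbb R)$. The $TT^*$ argument completes the proof. ∎

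## 5. Proof of Theorem 2

### The non-radiative condition

Put $\alpha=(d-3)/2$. Every finite-energy free wave can be written as
$$u(z)=\int_{S^{d-1}}\int_{\mathbb R}e^{i\rho\,z\cdot\bar\omega}|\rho|^\alpha\,\Phi(\rho,\omega)\,d\rho\,d\omega,\qquad\|\Phi\|_2^2\approx E.$$
The ranges $\rho>0$ and $\rho<0$ give the two half-waves. Define $g_\pm(s,\omega)$ by their Fourier transforms in $s$:
$$\hat g_\pm(\rho,\omega)=e^{\pm i\pi\alpha\operatorname{sgn}(\rho)/2}\,\Phi(\rho,\omega).$$
Up to constants and a reflection, these are Friedlander's radiation fields. The exterior energy formula of Côte and Laurent [5, Theorem 1.1 and its corollary] (see also [6]) reads, in this notation,
$$\lim_{t\to\pm\infty}\int_{|x|>|t|+b}|\nabla_{t,x}u|^2dx=c_d\int_{\mp s>b}\int_{S^{d-1}}|g_\pm|^2\,d\omega\,ds,\qquad c_d>0. \tag{14}$$
Thus $u$ is 1-non-radiative exactly when $g_+$ is supported in $s\ge-1$ and $g_-$ in $s\le1$.

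**Lemma 9.** *Let $u$ be 1-non-radiative and put $a(\omega)=\|\Phi(\cdot,\omega)\|_{L^2(\mathbb R)}$. For almost every $\omega$ and $0\le j\le d$,*
$$\sup_{0<\rho\le2}|\rho^j\partial_\rho^j\Phi|\lesssim a(\omega),\qquad\int_{1/2}^\infty|\partial_\rho^j\Phi|^2d\rho\lesssim a(\omega)^2.$$

*Proof.* Fix $\omega$. By the support conditions, $\hat g_-$ extends holomorphically to the upper half-plane and $\hat g_+$ to the lower one. Their $L^2$ norms on the line $\operatorname{Im}\rho=y$ are at most $e^{|y|}a$, and they attain their boundary values in $L^2$.

On the positive axis, $e^{i\pi\alpha/2}\hat g_-=\Phi=e^{-i\pi\alpha/2}\hat g_+$. By Morera's theorem, $\Phi$ extends holomorphically to $\operatorname{Re}\rho>0$. Cauchy's formula on circles of radius $\frac14$ gives the second bound.

On the whole real axis, $\hat g_+^2=(-1)^{d-3}\hat g_-^2$, and these boundary values are attained in $L^1$. Hence $\Phi^2$ extends from the right half-plane to an entire function, whose $L^1$ norm on $\operatorname{Im}\rho=y$ is at most $e^{2|y|}a^2$. The mean value property gives $|\Phi|\lesssim a$ for $|\rho|\le4$, $\operatorname{Re}\rho>0$. Cauchy's formula on circles of radius $\rho/2$ gives the first bound. ∎

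### Part (a)

By time reversal, it suffices to treat the half-wave with $\rho>0$. Choose $\beta_0\in C_c^\infty(\frac12,2)$ with $\sum_{\lambda\in2^{\mathbb Z}}\beta_0(\rho/\lambda)=1$ for $\rho>0$. Let $u_\lambda$ be the wave with profile $\beta_0(\rho/\lambda)\Phi$.

Put $N=\max(1,\lambda)$. The energy and the $L^pL^q$ norm scale in the same way, so Proposition 8 gives
$$\|W(\lambda z/N)\,u_\lambda\|_{L^pL^q}\lesssim c_\lambda:=\sum_{j=0}^dN^{-j}\big\|(\rho\partial_\rho)^j\big(\beta_0(\rho/\lambda)\Phi\big)\big\|_2. \tag{15}$$
By Lemma 9,
$$\sum_{\lambda\ge1}c_\lambda^2\lesssim E,\qquad c_\lambda\lesssim\lambda^{1/2}E^{1/2}\quad(\lambda<1). \tag{16}$$

*High frequencies.* Uniformly in $t$, we have $W(t,x)\lesssim(1+|x-y|)^CW(t,y)$. Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]^d$ and with $\hat\eta$ supported in $|\xi|\le\frac14$. For $\lambda\ge1$, the function $\eta(\cdot-k)u_\lambda(t)$ has frequencies in $\lambda/4\le|\xi|\le3\lambda$. The unweighted Littlewood–Paley inequality therefore gives, for each $t$,
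$$\Big\|W\sum_{\lambda\ge1}u_\lambda\Big\|_q^q\lesssim\sum_{k\in\mathbb Z^d}W(t,k)^q\Big\|\eta(\cdot-k)\Big(\sum_{\lambda\ge1}|u_\lambda|^2\Big)^{1/2}\Big\|_q^q\lesssim\Big\|W\Big(\sum_{\lambda\ge1}|u_\lambda|^2\Big)^{1/2}\Big\|_q^q.$$
Since $p,q\ge2$, Minkowski's inequality with (15) and (16) bounds the high-frequency part by $O(E^{1/2})$.

*Low frequencies.* For $\lambda<1$, put $k_R=R(z)/R(\lambda z)$, and define $k_D$ and $k_M$ similarly. Since $(1+y)/(1+\lambda y)$ increases with $y\ge0$,
$$1\le k_M\le k_D\le k_R\le1/\lambda.$$
With $\theta=\max(\sigma/2,\,Y,\,\frac12-X)$, it follows that
$$\frac{W_1(z)}{W_1(\lambda z)}=\Big(\frac{k_R}{k_D}\Big)^{\sigma/2}\Big(\frac{k_D}{k_M}\Big)^Yk_M^{1/2-X}\le\lambda^{-\theta}.$$
If $\mu\ge0$, then $W\approx W_1$, by (7) and $T\le Z^2$. If $\mu<0$, then $\sigma<Y$, so $W_2(z)/W_2(\lambda z)\le\lambda^{-\sigma}\le\lambda^{-\theta}$. In both cases, (15) and (16) give
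$$\|Wu_\lambda\|_{L^pL^q}\lesssim\lambda^{1/2-\theta}E^{1/2}.$$
When $p<\infty$ we have $\theta<\frac12$, so the sum over $\lambda<1$ converges.

When $p=\infty$ we have $\mu>0$. The same argument applies to $M^{-\varepsilon}W_1$, with $\theta=\max(\sigma/2,Y,\frac12-\varepsilon)<\frac12$.

Finally, let $d=3$ and $p=\infty$. Then $g_+=g_-=:g$ is supported in $|s|\le1$, and $u(t,\cdot)=2\pi\mathcal R^*[g(\cdot+t,\cdot)]$. Since $W^6\approx w_2$, Theorem 1 gives the estimate without loss. ∎

### Part (b)

Choose a real, even, nonzero $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\hat\psi\ge0$. Take $F$ from Lemma 5 and, for $\lambda\ge1$, set
$$\Phi(\rho,\omega)=\mathbf 1_F(\omega)\,e^{-i\rho\,z_0\cdot\bar\omega}\,\lambda^{-1/2}|\rho/\lambda|^\alpha\,\hat\psi(\rho/\lambda).$$
Then $E\approx|F|$. Moreover, $\hat g_\pm$ is $(\pm i\rho)^\alpha$ times the Fourier transform of a smooth function supported in $[-1,1]$. The multiplier $(\pm i\rho)^\alpha$ is the Fourier transform of a distribution supported in $\pm s\ge0$. By (14), the corresponding wave is 1-non-radiative. It equals
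$$u(z)=\lambda^{(d-2)/2}\int_F\Psi\big(\lambda(z-z_0)\cdot\bar\omega\big)\,d\omega,\qquad\Psi(s)=\int e^{i\rho s}|\rho|^{d-3}\hat\psi(\rho)\,d\rho.$$
Here $\Psi$ is real and continuous, and $\Psi(0)>0$.

Suppose $e\in\mathbb R^{1+d}$ has time component of modulus $\Theta>0$ and satisfies $|e\cdot\bar\omega|\lesssim1$ on $F$. For a small constant $c$, we then have $u\gtrsim\lambda^{(d-2)/2}|F|$ on
$$z_0+\frac c\lambda\big\{\tau e+(0,y):\ |\tau|\le1,\ y\in F^\circ\big\}.$$
This set lies in $\mathcal O$ when $\lambda$ is large. The powers of $\lambda$ cancel by admissibility, so
$$\frac{\|u\|_{L^pL^q(\mathcal O)}}{E^{1/2}}\gtrsim|F|^{1/2}|F^\circ|^{1/q}\Theta^X\gtrsim|F|^Y(1+M\phi^2)^{-1/q}\Theta^X.$$
We make two choices.

- Take $\phi=1$, with $e=z_0$ if $|t_0|\ge1$ and $e=(1,0)$ otherwise. Then $\Theta\approx T$. The lower bound is $m^YM^{-1/q}T^X\approx1/W_1(z_0)$.
- Take $\phi=1/D$ and $e=Z^2(1,-\omega_0)$ with $\omega_0\in F$. Then $e\cdot\bar\omega=Z^2|\omega-\omega_0|^2/2\lesssim1$ on $F$. The lower bound is $Z^{-(d-1)Y+2X}=1/W_2(z_0)$.

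The larger of the two bounds is $1/W(z_0)$. ∎

## 6. Decay rates and a nonlinear consequence

*Proof of Corollary 3.* By scaling, take $b=1$. Since $\kappa=\min(Y,\frac12-X)\le\sigma$, we have
$$W\ge(R/D)^{\sigma/2}D^\kappa.$$
When $p=\infty$, the same lower bound holds for $M^{-1/q}W$, up to a constant. The right side is at least $\Lambda^\kappa$ on $\Omega_\Lambda$ and at least $\Lambda^{\min(\kappa,\sigma/2)}$ on $C_\Lambda$. Theorem 2(a) gives the upper bounds.

For the lower bounds, apply Theorem 2(b) at points with
$$(t_0,|x_0|)=(0,2\Lambda),\quad(\Lambda,3\Lambda),\quad(2\Lambda,2\Lambda).$$
There $W_1$ is comparable to $\Lambda^Y$, $\Lambda^{1/2-X}$ and $\Lambda^{\sigma/2}$, respectively. The first two points lie in $\Omega_\Lambda$, and all three lie in $C_\Lambda$. ∎

**Corollary 10.** *Let $d=3$. Let $u$ solve $(\partial_t^2-\Delta)u=f\in L^1_{\rm loc}L^2$ with finite-energy data, and let $u$ satisfy (1) with $b=1$. Assume $u\in L^5L^{10}(\Omega_1)$ and $|f|\le C|u|^5$ on $\Omega_1$. Let $g=g_\pm$ be the radiation field of the free wave with the same data. Then, as $\Lambda\to\infty$, with constants depending on $u$,*
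$$\|u\|_{L^5L^{10}(\Omega_\Lambda)}=O(\Lambda^{-3/10}),\qquad\|g\|_{L^2(|s|>\Lambda)}=O(\Lambda^{-3/2}).$$

The bound for $g$ in [2] is $O(\Lambda^{-1+\varepsilon})$. The following bootstrap is adapted from that paper.

*Proof.* Let $\kappa=3/10$ and $S_j=\|u\|_{L^5L^{10}(\Omega_{2^j})}$, so that $S_j\to0$. By finite speed of propagation, replacing $f$ by $f\mathbf 1_{\Omega_{2^j}}$ does not change $u$ in $\Omega_{2^j}$. This source has $L^1L^2$ norm $O(S_j^5)$. The energy inequality and (14) give
$$\|g\|_{L^2(|s|>2^j)}\lesssim S_j^5.$$
Split $g$ according to the ranges $|s|\le1$, $2^i<|s|\le2^{i+1}$ for $0\le i<j$, and $|s|>2^j$. Apply Corollary 3 to the compactly supported pieces. Apply the standard Strichartz estimate to the last piece and to the source. This yields
$$S_j\lesssim2^{-\kappa j}+\sum_{i=0}^j2^{-\kappa(j-i)}S_i^5. \tag{17}$$
Put $V_j=\max_{i\le j}2^{\kappa i/2}S_i$. Since $S_i^4\to0$, (17) gives $V_j\le C'+\frac12V_j$, with $C'$ independent of $j$. Thus $S_i=O(2^{-\kappa i/2})$, and so $\sum_i2^{\kappa i}S_i^5<\infty$. Using (17) again gives $S_j=O(2^{-\kappa j})$, which proves both claims. ∎
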